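\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,dsfont,esint,enumerate}
\usepackage[T1]{fontenc}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage[colorlinks,citecolor=black,urlcolor=black,linkcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pm}{\mathbb P}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Mz}{\mathbb M_0^{\operatorname{sym}}}
\newcommand{\Ms}{\mathbb M^{\operatorname{skew}}}
\newcommand{\cvf}{\rightharpoonup}
\newcommand{\loc}{{\operatorname{loc}}}
\newcommand{\Id}{\operatorname{Id}}
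\newcommand{\dist}{\operatorname{dist}}
\newcommand{\D}{\operatorname{D}}
\newcommand{\Ld}{\operatorname{L}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Tr}{\operatorname{tr}}
\newcommand{\bb}{\bar{\boldsymbol b}}
\newcommand{\Bb}{\bar{\boldsymbol B}}
\newcommand{\one}{\mathds 1}
\newcommand{\osc}{(\tfrac\cdot\e)}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}

\title[A short proof of homogenization for rigid suspensions]{Constraint stresses in fluid mechanics:\\A short proof of homogenization\\for rigid suspensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duerinckx and Gloria showed that a Stokes fluid carrying a stationary ergodic suspension of separated rigid particles homogenizes to a Stokes fluid with an effective viscosity. We give a short proof of their theorem. Incompressibility and rigidity are treated as a single pointwise constraint, and the corrector problem is solved for the multiplier of that constraint by inverting one coercive operator. A single stability estimate then yields the weak limits and the corrector results, for both velocity and pressure.
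\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{General overview}

Small rigid particles make a fluid more viscous, as Einstein~\cite{Einstein} computed in the dilute regime. Without any diluteness assumption, Duerinckx and Gloria~\cite[Theorem~1]{DG} defined the effective viscosity of a random suspension through a corrector problem, proved homogenization, and described the oscillations of the velocity and of the pressure. Our purpose is to give a simpler proof of that theorem.

\medskip\noindent
We first recall the existing arguments. In~\cite{DG}, the corrector velocity is found by minimization under constraints. Its pressure is then rebuilt on large balls, extended, and made stationary. Convergence follows from oscillating test functions, with tractions on the particles controlled by boundary regularity, and each corrector result needs a further argument. Inspired by Jikov's treatment of stiff inclusions (see~\cite{JKO}), Duerinckx~\cite{D} replaced the test functions by an extension theorem for fluxes and a div-curl argument. This allows for close particles, but relies on~\cite{DG} for the correctors. The $\Gamma$-convergence proof of~\cite{DG-perc} also starts from these correctors, and it concerns the weak limit of the velocity only. The quantitative theory of~\cite{DG-quant} uses in addition flux correctors and a modification of the two-scale expansion near each particle. For periodic rigid inclusions in compressible elasticity, see also~\cite{LiuDu}.

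\medskip\noindent
We write incompressibility and rigidity together as $\Pi\nabla u=0$, where $\Pi(x)$ is an orthogonal projection on matrices. An elementary lemma provides a bounded right inverse of $u\mapsto\Pi\nabla u$, and we use it twice.
\begin{itemize}
\item It shows that $\Pi\Gamma$ is coercive on a suitable space of stationary fields, where $\Gamma$ is the projection onto gradients. The single formula $\Lambda_E=(\Pi\Gamma)^{-1}\Pi E$ then gives the corrector, its stationary pressure, and a divergence-free stress on the whole space. Nothing remains to be reconstructed or extended.
\smallskip\item It gives a stability estimate for velocity and pressure that tolerates errors in the constraint. The plain two-scale expansion can thus be inserted as it is, and all the convergence statements follow from the resulting inequality~\eqref{eq:main}.
\end{itemize}
No regularity theory or trace estimate near the particles is needed. Besides basic facts on stationary fields, Sections~\ref{sec:cor} and~\ref{sec:hom} use only Korn's inequality and the solvability of the divergence equation. They contain the whole counterpart of the proof in~\cite{DG}. The appendix deals with a separate point that this earlier proof does not cover, namely corrector results when $\nabla\bar u$ blows up at a rough boundary; see Remark~\ref{rem:bdry}.

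\medskip\noindent
Several ingredients are borrowed. The local construction in Lemma~\ref{lem:lift} is that of~\cite[Section~2]{DG} and~\cite[Section~3]{D}, and the use of a stress defined inside the particles goes back to~\cite{JKO,D}. Imposing rigidity through a distributed multiplier is standard in numerical work~\cite{Patankar}, and Step~1 of Section~\ref{sec:hom} is Brezzi's saddle-point argument~\cite{Brezzi}. Cell problems have long been written in terms of $\Gamma$, e.g.~\cite{GP}. Our contribution is to solve the rigid corrector problem for its multiplier, and to reduce the theorem to one estimate.

\subsection{Main results}

Let $d\ge2$ and $\delta\in(0,1)$. Let $\{x_n\}_n$ be a stationary ergodic point process in $\R^d$ (see Remark~\ref{rem:stat}), set $I_n:=B(x_n)$ and $\Ic:=\bigcup_nI_n$, and assume that almost surely $\dist(I_n,I_m)>\delta$ for all $n\ne m$. As the balls $I_n+\frac\delta2B$ are disjoint, the volume fraction $\lambda:=\E[\one_\Ic]$ is at most $(1+\frac\delta2)^{-d}<1$. For a bounded Lipschitz domain $U$ and $\e>0$, set
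\[\Nc_\e(U):=\{n:\e(I_n+\delta B)\subset U\},\qquad\Ic_\e(U):=\bigcup_{n\in\Nc_\e(U)}\e I_n,\qquad U_\e:=U\setminus\Ic_\e(U).\]
The sets $\Ic_\e(U)$ and $\e\Ic$ agree at all points of $U$ at distance more than $3\e$ from $\partial U$.

\medskip\noindent
Write $\sigma(u,P):=2\D(u)-P\Id$ for the stress. Given $f\in\Ld^2(U)^d$, the suspension is described by $(u_\e,P_\e)\in H^1_0(U)^d\times\Ld^2(U_\e)$ with $\int_{U_\e}P_\e=0$ and
\begin{equation}\label{eq:Stokes}
\left\{\begin{array}{ll}
-\triangle u_\e+\nabla P_\e=f,\quad\Div u_\e=0,&\text{in $U_\e$},\\
\D(u_\e)=0,&\text{in $\Ic_\e(U)$},\\
\int_{\e\partial I_n}\sigma(u_\e,P_\e)\nu=0,&\forall n\in\Nc_\e(U),\\
\int_{\e\partial I_n}\Theta(x-\e x_n)\cdot\sigma(u_\e,P_\e)\nu=0,&\forall n\in\Nc_\e(U),\ \forall\Theta\in\Ms.
\end{array}\right.
\end{equation}
Tractions are understood in $H^{-1/2}$. By Green's formula, the momentum equation and the balances of forces and torques are together equivalent to
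\begin{equation}\label{eq:weak}
\int_{U_\e}\sigma(u_\e,P_\e):\nabla v=\int_{U_\e}f\cdot v\qquad\text{for all $v\in V_\e$},
\end{equation}
where $V_\e:=\{v\in H^1_0(U)^d:\D(v)=0\text{ in }\Ic_\e(U)\}$. For $E\in\Mz$, the corrector problem is
\begin{equation}\label{eq:cor}
\left\{\begin{array}{ll}
-\triangle\psi_E+\nabla\Sigma_E=0,\quad\Div\psi_E=0,&\text{in $\R^d\setminus\Ic$},\\
\D(\psi_E)+E=0,&\text{in $\Ic$},\\
\int_{\partial I_n}\sigma(\psi_E+Ex,\Sigma_E)\nu=0,&\forall n,\\
\int_{\partial I_n}\Theta(x-x_n)\cdot\sigma(\psi_E+Ex,\Sigma_E)\nu=0,&\forall n,\ \forall\Theta\in\Ms.
\end{array}\right.
\end{equation}
Its weak form is analogous, with compactly supported test functions that are rigid in each particle. We extend $\Sigma_E$ by zero in $\Ic$ and normalize $\int_B\psi_E=0$.

\begin{theor}\label{th:main}
For all $E\in\Mz$, problem~\eqref{eq:cor} has a unique solution such that $\nabla\psi_E$ and $\Sigma_E$ are stationary, with finite second moments and zero expectation. The formulas
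\begin{align}
E:\Bb E&:=\E\big[|\D(\psi_E)+E|^2\big],\label{eq:B}\\
\bb:E&:=\frac1d\,\E\bigg[\sum_n\frac{\one_{I_n}}{|I_n|}\int_{\partial I_n}(x-x_n)\cdot\sigma(\psi_E+Ex,\Sigma_E)\nu\bigg]\label{eq:b}
\end{align}
define a symmetric positive definite map $\Bb$ on $\Mz$ and a matrix $\bb\in\Mz$. For every bounded Lipschitz domain $U$ and $f\in\Ld^2(U)^d$, problem~\eqref{eq:Stokes} has a unique solution, and there is a unique $(\bar u,\bar P)\in H^1_0(U)^d\times\Ld^2(U)$ with
\begin{equation}\label{eq:hom}
-\Div2\Bb\D(\bar u)+\nabla\bar P=(1-\lambda)f,\quad\Div\bar u=0\quad\text{in $U$},\qquad\int_U\bar P=0.
\end{equation}
Let $\Ec$ be an orthonormal basis of $\Mz$. Almost surely, the following hold as $\e\downarrow0$.
\begin{enumerate}[(i)]
\item \emph{Weak limits:} $u_\e\cvf\bar u$ in $H^1_0(U)^d$, and $(P_\e-\bar P-\bb:\D(\bar u))\one_{U_\e}\cvf0$ in $\Ld^2(U)$.
\smallskip\item \emph{Corrector results for the velocity gradient and the pressure:}
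\begin{gather*}
\Big\|\nabla u_\e-\nabla\bar u-\sum_{E\in\Ec}\nabla\psi_E\osc\nabla_E\bar u\Big\|_{\Ld^2(U)}\to0,\\
\Big\|P_\e-\bar P-\bb:\D(\bar u)-\sum_{E\in\Ec}\Sigma_E\osc\nabla_E\bar u\Big\|_{\Ld^2(U_\e)}\to0.
\end{gather*}
\item \emph{Corrector result in $H^1$:} if $U'\subset U$ is open and $\bar u\in W^{2,p}(U')^d$ for some $p>d$, then
\[\Big\|u_\e-\bar u-\e\sum_{E\in\Ec}\psi_E\osc\nabla_E\bar u\Big\|_{H^1(U')}\to0.\]
\end{enumerate}
\end{theor}

\begin{rem}[Regularity of the boundary]\label{rem:bdry}
In~\cite[Theorem~1]{DG}, the pressure part of~(ii) (up to an additive constant) and item~(iii) with $U'=U$ are stated for Lipschitz $U$ and $f\in\Ld^p(U)^d$, $p>d$. The proof, in Substep~8.4 there, uses that $\bar u$ then belongs to $W^{2,p}(U)^d$. By elliptic regularity for~\eqref{eq:hom}, see~\cite{ADN}, this is true if $\partial U$ is smooth, and it is always true on $U'\Subset U$. It can fail on Lipschitz domains, and Remark~\ref{rem:counter} shows that the convergence in $H^1(U)$ can then fail too, even for bounded $f$. Some regularity hypothesis is therefore necessary in~(iii), and we have taken the one used in~\cite{DG}. Every other assertion of~\cite[Theorem~1]{DG} is proved here as stated, and~(ii) even holds for $f\in\Ld^2(U)^d$.
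\end{rem}

\begin{rem}[Stationary setting]\label{rem:stat}
As in~\cite{DG}, the space $(\Omega,\Pm)$ carries a jointly measurable, measure-preserving, ergodic action $\tau$ of $\R^d$, and $\Ic(\tau_x\omega)=x+\Ic(\omega)$. A random variable $F$ is identified with the stationary field $(x,\omega)\mapsto F(\tau_{-x}\omega)$, and $\omega$ is omitted from the notation. We use three standard facts, see~\cite[Chapter~7]{JKO}.
\begin{enumerate}[(a)]
\item \emph{Ergodic theorem.} If $F\in\Ld^s(\Omega)$ with $s\in\{1,2\}$, then almost surely $F\osc\cvf\E[F]$ weakly in $\Ld^s_\loc(\R^d)$. In particular, the integral of $|F\osc|^s$ over the $3\e$-neighborhood of $\partial U$ tends to $0$, and $\one_{U_\e}\cvf1-\lambda$ weakly-* in $\Ld^\infty(U)$.
\smallskip\item \emph{Weyl decomposition.} Let $\Pc\subset\Ld^2(\Omega)^{d\times d}$ consist of the fields with zero expectation whose realizations are gradients $\nabla\phi$, with $\phi\in H^1_\loc(\R^d)^d$. This subspace is closed, and $\Pc^\perp$ consists of the fields with divergence-free realizations. We denote by $\Gamma$ the orthogonal projection onto $\Pc$.
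\smallskip\item \emph{Sublinearity.} If $\nabla\phi\in\Pc$, then almost surely $\e\phi\osc\to0$ in $\Ld^s_\loc(\R^d)$ for all $s<\frac{2d}{d-2}$. Indeed, by~(a), the average $m(R):=\fint_{B_R}\phi$ satisfies $m'(R)=\fint_B\nabla\phi(Rx)x\,dx\to0$, so $\e m(\frac1\e)\to0$. Since $\nabla\phi\osc\cvf0$, the claim follows from Poincar\'e's inequality and Rellich's theorem.
\end{enumerate}
\end{rem}

\subsection*{Notation}
\begin{itemize}
\item We write $(\nabla u)_{ij}=\partial_ju_i$, $(\Div T)_i=\sum_j\partial_jT_{ij}$, $T^s=\frac12(T+T^T)$, $\D(u)=(\nabla u)^s$, and $\nabla_Eu=E:\nabla u$. Symmetric trace-free matrices form $\Mz$, and skew-symmetric ones form $\Ms$. The normal $\nu$ points out of the particles.
\item $B_r(x)$ is the open ball of center $x$ and radius $r$; we omit $r$ if $r=1$ and $x$ if $x=0$.
\item Constants implied by $\lesssim$ depend only on $d,\delta,U$, except in the appendix. A norm $\|\cdot\|$ without subscript is that of $\Ld^2(U)$.
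\end{itemize}

\section{Construction of correctors}\label{sec:cor}

We construct the corrector together with a stress $q_E$ that is defined on the whole space.

\begin{prop}\label{prop:cor}
For all $E\in\Mz$, problem~\eqref{eq:cor} has a unique solution in the class of Theorem~\ref{th:main}. It is linear in $E$, and $E:\Bb E\ge|E|^2$. Moreover, there is a symmetric stationary field $q_E\in\Ld^2(\Omega)^{d\times d}$ such that
\begin{equation}\label{eq:q}
\Div q_E=0\ \text{ in $\R^d$},\qquad q_E=\sigma(\psi_E+Ex,\Sigma_E+\bb:E)\ \text{ in $\R^d\setminus\Ic$},\qquad\E[q_E]=2\Bb E.
\end{equation}
The $\Ld^2(\Omega)$ norms of $\nabla\psi_E,\Sigma_E,q_E$, as well as $|\bb:E|$, are $\lesssim|E|$.
\end{prop}

For each $x$, define an orthogonal projection $\Pi(x)$ on $\R^{d\times d}$ by
\[\Pi(x)M:=\left\{\begin{array}{ll}M^s,&x\in\Ic,\\[1mm]\frac1d(\Tr M)\Id,&x\notin\Ic,\end{array}\right.\]
and define $\Pi_\e$ on $U$ in the same way, with $\Ic_\e(U)$ in place of $\Ic$. These projections preserve the trace, fix $\Id$, and vanish on $\Ms$. The condition $\Pi_\e\nabla v=0$ says exactly that $v$ is divergence-free and rigid in each particle. The geometry enters through the following deterministic lemma.

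\begin{lem}\label{lem:lift}
Let $G\in\Ld^2(U)^{d\times d}$ satisfy $\Pi_\e G=G$ and $\int_U\Tr G=0$. Assume that, for each $n\in\Nc_\e(U)$, we have $G=\D(w_n)$ in $\e I_n$ for some $w_n\in H^1(\e I_n)^d$. Then there is $v\in H^1_0(U)^d$ with $\Pi_\e\nabla v=G$ and $\|\nabla v\|\lesssim\|G\|$.
\end{lem}

\begin{proof}
Recall Bogovskii's theorem~\cite[Theorem~III.3.1]{Galdi}: on a bounded Lipschitz domain~$O$, any $h\in\Ld^2(O)$ with zero mean is the divergence of some $z\in H^1_0(O)^d$ with $\|\nabla z\|_{\Ld^2(O)}\le C_O\|h\|_{\Ld^2(O)}$.

For any divergence-free $w\in H^1(B)^d$, there is a divergence-free $\hat w\in H^1_0(B_{1+\delta/2})^d$ with
\[\D(\hat w)=\D(w)\ \text{ in $B$},\qquad\|\nabla\hat w\|_{\Ld^2(B_{1+\delta/2})}\lesssim\|\D(w)\|_{\Ld^2(B)}.\]
Indeed, by Korn's inequality we can subtract a rigid motion so that $\|w\|_{H^1(B)}\lesssim\|\D(w)\|_{\Ld^2(B)}$. Extend the result boundedly to $H^1_0(B_{1+\delta/2})^d$. The divergence of the extension has zero mean and vanishes in $B$, so Bogovskii's theorem on the annulus $B_{1+\delta/2}\setminus\overline B$ removes it. The estimate is invariant under translations and dilations.

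Now choose $v_0\in H^1_0(U)^d$ with $\Div v_0=\Tr G$ and $\|\nabla v_0\|\lesssim\|G\|$. In $\e I_n$, the field $w_n-v_0$ is divergence-free, and the above construction turns it into a field $v_n\in H^1_0(\e(I_n+\frac\delta2B))^d$. These balls are disjoint and lie in $U$. Hence $v:=v_0+\sum_nv_n$ satisfies $\Div v=\Tr G$ in~$U$, $\D(v)=G$ in $\Ic_\e(U)$, and $\|\nabla v\|\lesssim\|\nabla v_0\|+\|G-\D(v_0)\|\lesssim\|G\|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cor}]
Let $X$ be the closure in $\Ld^2(\Omega)^{d\times d}$ of the subspace
\[\big\{\Pi(E+\nabla\phi)\,:\,E\in\Mz,\ \nabla\phi\in\Pc\big\}.\]
Every $\Lambda\in X$ satisfies $\Pi\Lambda=\Lambda$ and $\E[\Tr\Lambda]=0$. The proof has four steps.

\step1 Coercivity: for all $\Lambda\in X$,
\begin{equation}\label{eq:coerc}
\|\Lambda\|_{\Ld^2(\Omega)}\lesssim\|\Gamma\Lambda\|_{\Ld^2(\Omega)}.
\end{equation}
By density, we may assume $\Lambda=\Pi(E+\nabla\phi)$. Fix a typical realization, take $U=B$, and set
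\[G_\e:=\Pi_\e\big(E+\nabla\phi\osc\big)-c_\e\Id,\qquad c_\e:=\frac1d\fint_B(\Div\phi)\osc.\]
We have $c_\e\to0$, and $\Pi_\e=\Pi\osc$ outside a boundary layer of width $3\e$. Thus $\|G_\e-\Lambda\osc\|\to0$ by Remark~\ref{rem:stat}(a). In the particles, $G_\e$ is the symmetrized gradient of $Ex+\e\phi(\frac x\e)-c_\e x$, so Lemma~\ref{lem:lift} provides $v_\e\in H^1_0(B)^d$ with $\Pi_\e\nabla v_\e=G_\e$ and $\|\nabla v_\e\|\lesssim\|G_\e\|$. As $\Lambda-\Gamma\Lambda$ is divergence-free,
\[\|G_\e\|^2=\int_BG_\e:\nabla v_\e=\int_B\big(G_\e-\Lambda\osc+(\Gamma\Lambda)\osc\big):\nabla v_\e\lesssim\big(o(1)+\|(\Gamma\Lambda)\osc\|\big)\|G_\e\|.\]
Dividing by $\|G_\e\|$ and letting $\e\downarrow0$, we obtain~\eqref{eq:coerc} from the ergodic theorem.

\step2 Existence.\\
The operator $\Pi\Gamma$ maps $X$ into itself, and $\E[\Lambda':\Pi\Gamma\Lambda]=\E[\Gamma\Lambda':\Gamma\Lambda]$ for $\Lambda,\Lambda'\in X$. By~\eqref{eq:coerc}, it is self-adjoint on $X$ with spectrum in $[c,1]$, for some $c=c(d,\delta)>0$. As $\Pi E\in X$, we may define
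\begin{equation}\label{eq:def}
\Lambda_E:=(\Pi\Gamma|_X)^{-1}\Pi E,\qquad\nabla\psi_E:=-\Gamma\Lambda_E,\qquad q_E:=2(E+\D(\psi_E))+\Lambda_E.
\end{equation}
Then $\Pi(E+\nabla\psi_E)=0$, which means that $\Div\psi_E=0$ in $\R^d$ and $\D(\psi_E)+E=0$ in $\Ic$. The field $q_E$ is symmetric. It is also divergence-free, since
\[q_E=2E+(\nabla\psi_E)^T+(\Lambda_E-\Gamma\Lambda_E)\qquad\text{and}\qquad\Div(\nabla\psi_E)^T=\nabla\Div\psi_E=0.\]
Outside $\Ic$, the matrix $\Lambda_E=\Pi\Lambda_E$ is a multiple of the identity. We can thus write
\[\Lambda_E=-(\Sigma_E+\beta_E)\Id\qquad\text{in $\R^d\setminus\Ic$},\]
where $\Sigma_E$ is stationary and vanishes in $\Ic$, and where the constant $\beta_E$ is fixed by $\E[\Sigma_E]=0$. The divergence-free symmetric field $T_E:=q_E+\beta_E\Id$ equals $\sigma(\psi_E+Ex,\Sigma_E)$ outside $\Ic$. If $v\in H^1(\R^d)^d$ has compact support and $\D(v)=0$ in $\Ic$, we deduce
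\[\int_{\R^d\setminus\Ic}\sigma(\psi_E+Ex,\Sigma_E):\nabla v=\int_{\R^d}T_E:\D(v)=0.\]
Hence $(\psi_E,\Sigma_E)$ solves~\eqref{eq:cor}. All these objects are linear in $E$ and bounded by $C|E|$ in the stated norms.

\step3 Effective constants.\\
Let $E'\in\Mz$. We have $q_E\in\Pc^\perp$, and $\Lambda_E:(E'+\nabla\psi_{E'})=\Lambda_E:\Pi(E'+\nabla\psi_{E'})=0$. Therefore
\[E':\E[q_E]=\E\big[(E'+\nabla\psi_{E'}):q_E\big]=2\,\E\big[(E'+\D(\psi_{E'})):(E+\D(\psi_E))\big]=2E':\Bb E.\]
As $\E[q_E]$ is symmetric and trace-free, it equals $2\Bb E$. Also, $E:\Bb E=|E|^2+\E[|\D(\psi_E)|^2]\ge|E|^2$.

Next, since $\Div T_E=0$ in $\R^d$, the surface integral in~\eqref{eq:b} equals $\int_{I_n}\Tr T_E$. For any $Y\in\Ld^1(\Omega)$, the stationary fields $\sum_n\one_{I_n}\fint_{I_n}Y$ and $\one_\Ic Y$ have the same expectation: their integrals over $B_R$ differ by at most $2\int_{B_{R+2}\setminus B_{R-2}}|Y|$, whose expectation is $O(R^{d-1})$. Using that $\Tr T_E=-d\Sigma_E$ outside $\Ic$ and that $\E[\Sigma_E]=0$, we get
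\[\bb:E=\tfrac1d\,\E[\one_\Ic\Tr T_E]=\tfrac1d\,\E[\Tr T_E]=\beta_E.\]
This completes the proof of~\eqref{eq:q}.

\step4 Uniqueness.\\
The difference $(\psi,\Sigma)$ of two solutions solves~\eqref{eq:cor} with $E=0$. Take $\theta\in C^\infty_c(B_{1+\delta/2};[0,1])$ with $\theta=1$ in $B$. The Lipschitz map $\Phi(x):=x-\sum_n\theta(x-x_n)(x-x_n)$ is constant in each particle, and $|\Phi(x)-x|\le2$. For $R\ge2$, the cut-off $\chi_R:=\min\{1,(3-|\Phi|/R)_+\}$ is therefore constant in each particle, equals $1$ in $B_R$, vanishes outside $B_{4R}$, and has $|\nabla\chi_R|\lesssim\frac1R$. Testing the equation with $\chi_R\psi$ and using Remark~\ref{rem:stat}(a) and~(c), we find
\[\int_{B_R}|\D(\psi)|^2\lesssim\frac1R\int_{B_{4R}}|\sigma(\psi,\Sigma)||\psi|=o(R^d).\]
So $\E[|\D(\psi)|^2]=0$ and $\psi$ is a rigid motion. It vanishes by sublinearity and $\int_B\psi=0$. Then $\Sigma$ is almost surely constant on the connected set $\R^d\setminus\Ic$, and the ergodic theorem shows that this constant is $\E[\Sigma]/(1-\lambda)=0$.
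\end{proof}

\section{Proof of the homogenization result}\label{sec:hom}

We fix a realization for which~\eqref{eq:cor} and~\eqref{eq:q} hold for all $E\in\Ec$, and for which the convergences of Remark~\ref{rem:stat} hold for $\one_\Ic$, $\psi_E$, $\nabla\psi_E$, $\Sigma_E$, $q_E$, and $F^2$, where
\[F:=\sum_{E\in\Ec}\big(|\nabla\psi_E|+|\Sigma_E|\big).\]
From now on, a repeated index $E$ is summed over $\Ec$. We proceed in four steps.

\step1 Stability and well-posedness.\\
We claim that for all $w\in H^1_0(U)^d$ and $Q\in\Ld^2(U_\e)$,
\begin{equation}\label{eq:stab}
\|\nabla w\|+\Big\|Q-\fint_{U_\e}Q\Big\|_{\Ld^2(U_\e)}\lesssim\|\Pi_\e\nabla w\|+N,\qquad N:=\sup_{\substack{v\in V_\e\\\|\nabla v\|\le1}}\int_{U_\e}\sigma(w,Q):\nabla v.
\end{equation}
Lemma~\ref{lem:lift} gives $z\in H^1_0(U)^d$ with $\Pi_\e\nabla z=\Pi_\e\nabla w$ and $\|\nabla z\|\lesssim\|\Pi_\e\nabla w\|$. The field $v:=w-z$ is divergence-free and belongs to $V_\e$, so
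\[\|\nabla v\|^2=2\|\D(v)\|^2=\int_{U_\e}\big(\sigma(w,Q)-2\D(z)\big):\nabla v\le\big(N+2\|\nabla z\|\big)\|\nabla v\|.\]
This bounds $\nabla w$. Next, set $Q_0:=(Q-\fint_{U_\e}Q)\one_{U_\e}$. Lemma~\ref{lem:lift} with $G=\frac1dQ_0\Id$ gives $v'\in V_\e$ with $\Div v'=Q_0$ and $\|\nabla v'\|\lesssim\|Q_0\|$. Hence
\[\|Q_0\|^2=\int_{U_\e}Q\Div v'=\int_{U_\e}\big(2\D(w)-\sigma(w,Q)\big):\nabla v'\lesssim\big(\|\nabla w\|+N\big)\|Q_0\|,\]
and~\eqref{eq:stab} follows.

In particular, \eqref{eq:Stokes} has at most one solution. For existence, the Lax--Milgram theorem gives a divergence-free $u_\e\in V_\e$ such that the functional $v\mapsto\int_{U_\e}(2\D(u_\e):\nabla v-f\cdot v)$ on $V_\e$ vanishes whenever $\Div v=0$. We have just seen that $\Div$ maps $V_\e$ onto the mean-zero functions in $\Ld^2(U_\e)$, with a bounded right inverse. The functional therefore has the form $v\mapsto\int_{U_\e}P_\e\Div v$, which is~\eqref{eq:weak}. Since $\Bb\ge\Id$, the same argument without particles shows that~\eqref{eq:hom} is well-posed.

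\step2 Two-scale expansion.\\
Let $g\in C^\infty_c(U;\Mz)$, and set $g_E:=g:E$ and $\rho:=\|\D(\bar u)-g\|$. We show that
\begin{equation}\label{eq:main}
\limsup_{\e\downarrow0}\Big(\big\|\nabla u_\e-\nabla\bar u-\nabla\psi_E\osc g_E\big\|+\big\|P_\e-\bar P-\bb:\D(\bar u)-\Sigma_E\osc g_E\big\|_{\Ld^2(U_\e)}\Big)\lesssim\rho.
\end{equation}
Take $\e$ so small that $\Ic_\e(U)$ and $\e\Ic$ agree on the support of $g$, and define
\[\tilde u_\e:=\bar u+\e\psi_E\osc g_E\in H^1_0(U)^d,\qquad\tilde P_\e:=\bar P+\bb:g+\Sigma_E\osc g_E.\]
Then
\[\D(\tilde u_\e)=(E+\D(\psi_E))\osc\,g_E+r_\e,\qquad r_\e:=\D(\bar u)-g+\big(\e\psi_E\osc\otimes\nabla g_E\big)^s,\]
and $\|r_\e\|\le\rho+o(1)$ by sublinearity. Since $\Pi(E+\nabla\psi_E)=0$, the error in the constraint is
\begin{equation}\label{eq:constr}
\|\Pi_\e\nabla(u_\e-\tilde u_\e)\|=\|\Pi_\e r_\e\|\le\rho+o(1).
\end{equation}
By~\eqref{eq:q}, the stress $\sigma(\tilde u_\e,\tilde P_\e)$ coincides in $U_\e$ with the symmetric field
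\begin{align*}
S_\e&:=q_E\osc g_E-\bar P\Id+2r_\e\\
&\phantom{:}=\big(2\Bb\D(\bar u)-\bar P\Id\big)+\big(q_E\osc-2\Bb E\big)g_E+2r_\e',
\end{align*}
which is defined on all of $U$. Here $r_\e':=r_\e+\Bb(g-\D(\bar u))$ satisfies $\|r_\e'\|\lesssim\rho+o(1)$. For $v\in V_\e$, we have $S_\e:\nabla v=0$ in the particles. Using~\eqref{eq:hom} and $\Div q_E=0$, we get
\[\int_{U_\e}\sigma(\tilde u_\e,\tilde P_\e):\nabla v=\int_US_\e:\nabla v=\int_U\Big((1-\lambda)f-\big(q_E\osc-2\Bb E\big)\nabla g_E\Big)\cdot v+2\int_Ur_\e':\nabla v.\]
Subtracting this from~\eqref{eq:weak} gives
\begin{equation}\label{eq:resid}
\int_{U_\e}\sigma(u_\e-\tilde u_\e,P_\e-\tilde P_\e):\nabla v=\int_Uh_\e\cdot v-2\int_Ur_\e':\nabla v,
\end{equation}
where
\[h_\e:=\big(\one_{U_\e}-(1-\lambda)\big)f+\big(q_E\osc-2\Bb E\big)\nabla g_E.\]
By the ergodic theorem, $h_\e\cvf0$ in $\Ld^2(U)^d$. By Rellich's theorem, $h_\e\to0$ in $H^{-1}(U)^d$. Inserting~\eqref{eq:constr} and~\eqref{eq:resid} into~\eqref{eq:stab}, we obtain
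\[\|\nabla(u_\e-\tilde u_\e)\|+\Big\|P_\e-\tilde P_\e-\fint_{U_\e}(P_\e-\tilde P_\e)\Big\|_{\Ld^2(U_\e)}\lesssim\rho+o(1).\]
Finally, as $\int_{U_\e}P_\e=0$, $\int_U\bar P=0$, and $\int_U\D(\bar u)=0$, the ergodic theorem gives
\[\fint_{U_\e}(P_\e-\tilde P_\e)\to-\fint_U(\bar P+\bb:g)=\fint_U\bb:(\D(\bar u)-g)=O(\rho).\]
Since $\|\e\psi_E\osc\otimes\nabla g_E\|\to0$ and $\|\bb:(\D(\bar u)-g)\|\lesssim\rho$, this proves~\eqref{eq:main}.

\step3 Weak limits.\\
The fields $\nabla\psi_E\osc g_E$ and $\Sigma_E\osc g_E$ converge weakly to $0$ in $\Ld^2(U)$, and the second one vanishes outside $U_\e$. By~\eqref{eq:main}, the families $\nabla u_\e-\nabla\bar u$ and $(P_\e-\bar P-\bb:\D(\bar u))\one_{U_\e}$ are thus bounded in $\Ld^2(U)$ as $\e\downarrow0$, and their weak limit points have norm $\lesssim\rho$. Since $C^\infty_c(U;\Mz)$ is dense in $\Ld^2(U;\Mz)$, we can make $\rho$ arbitrarily small. This proves~(i).

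\step4 Corrector results.\\
To obtain~(ii), we replace $g_E$ in~\eqref{eq:main} by $\nabla_E\bar u=E:\D(\bar u)$ and let $\rho\downarrow0$. The cost of this replacement is controlled by
\begin{equation}\label{eq:weight}
\limsup_{\e\downarrow0}\big\|F\osc(\D(\bar u)-g)\big\|\le\|F\|_{\Ld^2(\Omega)}\|\D(\bar u)-g\|.
\end{equation}
If $\nabla\bar u$ is bounded, in particular if $\bar u\in W^{2,p}(U)^d$ with $p>d$ as in~\cite{DG}, then~\eqref{eq:weight} is just the ergodic theorem for $F^2$. The general case is Proposition~\ref{prop:weight}.

For~(iii), we may assume $p<\infty$. Define $s$ by $\frac1s+\frac1p=\frac12$, so that $s<\frac{2d}{d-2}$. By H\"older's inequality and sublinearity,
\[\big\|\e\psi_E\osc\nabla_E\bar u\big\|_{\Ld^2(U')}+\big\|\e\psi_E\osc\otimes\nabla\nabla_E\bar u\big\|_{\Ld^2(U')}\lesssim\max_{E\in\Ec}\|\e\psi_E\osc\|_{\Ld^s(U)}\|\bar u\|_{W^{2,p}(U')}\to0.\]
Together with~(ii) and with $u_\e\to\bar u$ in $\Ld^2(U)^d$, this proves~(iii).\qed

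\appendix
\section{Rough boundaries}

This appendix is needed only if $\nabla\bar u$ is unbounded. We prove~\eqref{eq:weight} in that case, and we show that~(iii) requires a regularity hypothesis. Constants may now depend on $f$, and $\|\cdot\|$ denotes the norm of $\Ld^2(\R^d)$. We extend $\bar u$ by zero and set $H:=\D(\bar u)$.

\begin{prop}\label{prop:weight}
Let $U$ be a bounded Lipschitz domain and $f\in\Ld^2(U)^d$. Almost surely, \eqref{eq:weight} holds for all $g\in C^\infty_c(U;\Mz)$.
\end{prop}

\begin{proof}
We combine a small gain of integrability for $F$ with half a derivative for $H$. Step~1 uses the ideas of Calder\'on~\cite{Calderon} and Meyers~\cite{Meyers}, and Step~2 is Savar\'e's translation argument~\cite{Savare}.

\step1 $F\in\Ld^{2r}(\Omega)$ for some $r>1$.\\
For $G\in\Ld^4(\Omega)^{d\times d}$, the field $\nabla\phi=\Gamma G$ satisfies $\triangle\phi=\Div G$. The interior Calder\'on--Zygmund estimate (e.g.~\cite[Chapter~7]{GM}) reads
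\[\Big(\fint_{B_R}|\nabla\phi|^4\Big)^\frac14\lesssim\Big(\fint_{B_{2R}}|G|^4\Big)^\frac14+\Big(\fint_{B_{2R}}|\nabla\phi|^2\Big)^\frac12.\]
Letting $R\uparrow\infty$, with the ergodic theorem applied to truncations on the left, we see that $\Gamma$ is bounded on $\Ld^4(\Omega)^{d\times d}$. By~\eqref{eq:def}, we have $\Lambda_E=\sum_{j\ge0}(1-\Pi\Gamma)^j\Pi E$. For $|E|=1$, the $j$th term and its image under $\Gamma$ have norms at most $(1-c)^j$ in $\Ld^2(\Omega)$ and $C^{j+1}$ in $\Ld^4(\Omega)$. By H\"older's inequality, both series converge in $\Ld^{2r}(\Omega)$ for $r>1$ close to $1$. The claim follows.

\step2 $\|\delta_hH\|^2\lesssim|h|$ for all $h\in\R^d$, where $\delta_hH:=H(\cdot+h)-H$.\\
It suffices to consider small $h$. As $U$ is Lipschitz, $\overline U$ is covered by finitely many balls $B_\ell(y)$, each with an open cone $K$ such that $x+h\notin U$ for all $x\in B_{3\ell}(y)\setminus U$ and all small $h\in K$. Take $\chi\in C^\infty_c(B_{3\ell}(y);[0,1])$ with $\chi=1$ in $B_{2\ell}(y)$. For small $h\in K$, the field $\chi\,\delta_h\bar u$ vanishes outside $U$, so it belongs to $H^1_0(U)^d$. Testing~\eqref{eq:hom} with it, and using $\Div\delta_h\bar u=0$ and $\|\delta_h\bar u\|\lesssim|h|$, we get $\int\chi\,\Bb H:\delta_hH=O(|h|)$. Therefore
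\begin{align*}
\int\chi|\delta_hH|^2\le\int\chi\,\delta_hH:\Bb\,\delta_hH&=\int\chi\,\delta_h(H:\Bb H)-2\int\chi\,\Bb H:\delta_hH\\
&=\int(\delta_{-h}\chi)\,H:\Bb H+O(|h|)\lesssim|h|.
\end{align*}
Any $h\in\R^d$ can be written as $h_1-h_2$ with $h_i\in K$ and $|h_i|\lesssim|h|$, and then $\delta_hH=(\delta_{h_1}H-\delta_{h_2}H)(\cdot-h_2)$. This gives the bound on each $B_\ell(y)$. For small $h$, these balls cover the support of $\delta_hH$.

\step3 A maximal inequality: for $k\in C^\infty_c(B_R)^{d\times d}$,
\begin{equation}\label{eq:max}
\E\Big[\sup_{\e>0}\|F\osc k\|^2\Big]\le C_{R,r}\,\|F\|_{\Ld^{2r}(\Omega)}^2\|k\|^{2-\frac1r}\|\nabla k\|^\frac1r.
\end{equation}
For a unit vector $e$, set $M_e:=\sup_{T>0}\frac1T\int_0^TF(te)^{2r}dt$. The maximal ergodic theorem for the flow $(\tau_{-te})_t$, see~\cite{Wiener}, states that $\Pm[M_e>a]\le\E[F^{2r}]/a$ for all $a>0$. Integrating, we get $\E[M_e^{1/r}]\le r'\|F\|_{\Ld^{2r}(\Omega)}^2$, where $r':=\frac r{r-1}$. Let $\varphi_e(t):=t^{d-1}|k(te)|^2$ for $t>0$. In polar coordinates, H\"older's inequality gives, for all $\e$,
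\[\|F\osc k\|^2\le\int_{\partial B}(RM_e)^\frac1r\,\|\varphi_e\|_{\Ld^1}^\frac1{r'}\|\varphi_e\|_{\Ld^\infty}^\frac1r\,de.\]
Now $\int_{\partial B}\|\varphi_e\|_{\Ld^1}de=\|k\|^2$. Moreover $\varphi_e(t)\le2\int_t^\infty(|k||\nabla k|)(se)\,s^{d-1}ds$, so that $\int_{\partial B}\|\varphi_e\|_{\Ld^\infty}de\le2\|k\|\|\nabla k\|$. Taking the expectation and using H\"older's inequality in $e$, we obtain~\eqref{eq:max}.

\step4 Conclusion.\\
Let $H_j$ be the mollification of $H$ at scale $2^{-j}$, $j\ge0$. By Step~2, $\|H-H_j\|\lesssim2^{-j/2}$ and $\|\nabla H_j\|\lesssim2^{j/2}$. For $k=H_{j+1}-H_j$, the right-hand side of~\eqref{eq:max} is thus $\lesssim2^{-j/r'}$. Hence $\sum_j\sup_\e\|F\osc(H_{j+1}-H_j)\|<\infty$ almost surely. As $H_j\to H$ almost everywhere, this implies $\sup_\e\|F\osc(H-H_j)\|\to0$ as $j\uparrow\infty$. Since $H_j-g$ is bounded with compact support, the ergodic theorem gives
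\[\limsup_{\e\downarrow0}\|F\osc(H-g)\|\le\sup_{\e>0}\|F\osc(H-H_j)\|+\|F\|_{\Ld^2(\Omega)}\|H_j-g\|,\]
and we let $j\uparrow\infty$.
\end{proof}

\begin{rem}[Failure of the $H^1(U)$ expansion at a corner]\label{rem:counter}
Let $d=2$, and let $\{x_n\}_n$ be a triangular lattice of spacing $3$ with a uniform random shift. By symmetry, $\Bb$ commutes with the action on $\Mz$ of the rotation by $\frac\pi3$. This action is a rotation by $\frac{2\pi}3$, so the symmetric map $\Bb$ is a multiple of the identity.

In polar coordinates $(t,\vartheta)$ about a point $x_0$, let $U:=\{0<t<1,\ |\vartheta|<\gamma\}$ with $\gamma=\frac{3\pi}4$. Choose $\alpha\in(\frac12,\frac23)$ with $\sin(\frac{3\pi\alpha}2)=\alpha$. The classical corner solution~\cite{DM},
\[\varphi:=t^{1+\alpha}\Big(\cos((1-\alpha)\gamma)\cos((1+\alpha)\vartheta)-\cos((1+\alpha)\gamma)\cos((1-\alpha)\vartheta)\Big),\]
is biharmonic, and it vanishes with its gradient for $\vartheta=\pm\gamma$. Thus $\nabla^\perp\varphi$ is a Stokes flow, with a pressure homogeneous of degree $\alpha-1$. Multiply $\varphi$ and this pressure by a cut-off $\chi\in C^\infty_c(B(x_0))$ equal to $1$ near $x_0$. Then $\bar u:=\nabla^\perp(\chi\varphi)$ solves~\eqref{eq:hom} for some bounded $f$. Near the corner, $\D(\bar u)$ is nonzero and homogeneous of degree $\alpha-1$, and we translate $U$ so that $x_0\cdot\D(\bar u)x_0\not\equiv0$ there. The function $x\cdot\D(\bar u)x$ then blows up like $t^{\alpha-1}$ on a subsector. By the Sobolev embedding, it is not $H^1$ in any neighborhood of $x_0$ in $U$.

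Suppose that $x_0/\e_0\in I_n$. In $I_n$ we have $\psi_E(y)=a_E+(\Theta_E-E)y$, with $a_E\in\R^2$ and $\Theta_E\in\Ms$. For $\e$ near $\e_0$ and $x$ near $x_0$, it follows that
\[x\cdot\e\psi_E(\tfrac x\e)\nabla_E\bar u=\e\,(x\cdot a_E)\nabla_E\bar u-x\cdot\D(\bar u)x.\]
This can be $H^1$ near $x_0$ for at most one such $\e$, since otherwise $x\cdot\D(\bar u)x$ would be $H^1$ too. By Fatou's lemma, with probability at least $\lambda>0$ we have $jx_0\in\Ic$ for infinitely many integers $j\ge1$. On this event, $u_\e-\bar u-\e\psi_E\osc\nabla_E\bar u$ does not even belong to $H^1(U)^2$ along some sequence $\e\downarrow0$.
\end{rem}

\end{document}
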